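\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Weierstrass series for marginally trapped surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical Weierstrass-type representations produce special examples of regular marginally trapped surfaces with flat normal bundle. We show that their superpositions produce all of them, near any non-umbilic point in the smooth case and near any point in the real analytic case, provided that the Gauss map is not constant. We also give a global version and sharp results for smooth surfaces at umbilics.
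\end{abstract}

\maketitle

\section{Introduction}
A meromorphic function $\phi$ and a holomorphic 1-form $\omega$ determine a minimal surface in Euclidean 3-space by the formula of Weierstrass and Enneper. The same data also yield
\begin{itemize}
\item maximal surfaces in Lorentz 3-space~\cite{K},
\item surfaces of constant mean curvature (CMC) $c$ in $\mathbb{H}^{3}(-c^{2})$~\cite{B,UY},
\item CMC-$c$ surfaces in de Sitter space $\mathbb{S}^{2,1}(c^{2})$~\cite{AA}.
\end{itemize}
In Minkowski space $\R^{3,1}$ all of these are regular marginally trapped surfaces with flat normal bundle. Pember~\cite{P} characterised this larger class by Christoffel duality with a lightlike Gauss map, and derived the representations above from an associated family of flat connections. However, for given data these constructions only reach finite dimensional families, while the class itself depends on arbitrary functions. The same is true of the representation of Aledo, G\'alvez and Mira~\cite{AGM}, which covers those members of the class that are locally isometric to minimal or maximal surfaces.

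More general surfaces have been described by data that solve partial differential equations. This is so for the representations of marginally trapped surfaces by Liu~\cite{Liu} and Lee~\cite{Lee}. Likewise, L-isothermic surfaces, whose middle sphere congruences are the surfaces in question, have been reduced to a Moutard equation and a complex Schr\"odinger equation, see~\cite{MN,SSR,S}.

Here we give a representation of the whole class that involves only ordinary differential equations and constants. It reads
\begin{equation}\label{eqn:series}
x=\sum_{m\in\Z}\Psi_{m}c_{m}\Psi_{m}^{*},\qquad d\Psi_{m}=m\begin{pmatrix}\phi&-\phi^{2}\\1&-\phi\end{pmatrix}\omega\,\Psi_{m},
\end{equation}
with $\Psi_m$ in $SL(2,\C)$ and constant Hermitian matrices $c_{m}$. Each single term with $m\neq0$ is one of the surfaces in quadrics of~\cite{P}. Every convergent sum belongs to the class wherever it immerses. Conversely, let $x$ be any member of the class with non-constant Gauss map. We prove that:
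\begin{itemize}
\item \eqref{eqn:series} holds near every non-umbilic point, and on all compact sets if the domain is convex with respect to the curvature lines (Theorem~\ref{thm:main});
\item \eqref{eqn:series} holds near every point if $x$ is real analytic (Theorem~\ref{thm:analytic});
\item near a simple umbilic, $x$ is a $C^{\infty}$ limit of finite sums (Theorem~\ref{thm:simple}).
\end{itemize}
One would like to drop the restrictions in these statements. Proposition~\ref{prop:convex} and Theorem~\ref{thm:counter} show that this is impossible. The convexity is needed, the series can fail at umbilics of every order, and even approximation can fail at umbilics of every order greater than one.

The closest analytic result that we know is the completeness of generalised wave polynomials for Klein--Gordon equations whose potential depends on one variable~\cite{KKTT}. The idea of expanding in a redundant system comes from the theory of representing systems~\cite{Ko}. Our asymptotic estimates use the Liouville--Green method~\cite{O}.

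\section{Marginally trapped surfaces}

Let $\Sigma$ be a simply connected surface. We regard $\R^{3,1}$ as the Hermitian $2\times2$ matrices with $(y,y)=-\det y$. We identify $\mathfrak{o}(3,1)$ with $\wedge^{2}\R^{3,1}$ via $(a\wedge b)y=(a,y)b-(b,y)a$, and with $\mathfrak{sl}(2,\C)$ via $B\cdot y=By+yB^{*}$.

The normal bundle of a spacelike immersion $x:\Sigma\to\R^{3,1}$ is the sum of two null line bundles, its \textit{lightlike Gauss maps}. If the mean curvature vector lies everywhere in the same one of them, say $G$, then $x$ is \textit{regular marginally trapped}. By~\cite[Theorem 3.1]{P}, $x$ has this property and flat normal bundle if and only if it is Christoffel dual to a section $g$ of $G$, that is, $\zeta:=g\wedge dx$ is closed for some nowhere zero $g\in\Gamma G$. Such a $g$ is unique up to a constant factor.

At a given point we may act by $SL(2,\C)$ so that $g=\operatorname{diag}(0,\kappa)$. Then
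\begin{equation}\label{eqn:point}
dx=\begin{pmatrix}0&\bar\alpha\\ \alpha&df\end{pmatrix},\qquad
(g\wedge dx)\begin{pmatrix}a&b\\ \bar b&d\end{pmatrix}=-\frac{\kappa}{2}\begin{pmatrix}0&a\bar\alpha\\ a\alpha&b\alpha+\bar b\bar\alpha\end{pmatrix},
\end{equation}
where $|\alpha|^{2}$ is the induced metric. The second formula is the action of $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)\kappa\alpha/2$. Hence $\zeta$ corresponds to a nowhere zero nilpotent form $\xi$, which has type $(1,0)$ for a complex structure compatible with the metric. Being closed, $\xi$ is holomorphic:
\[
\xi=\begin{pmatrix}-\phi&\phi^{2}\\-1&\phi\end{pmatrix}\omega=s\ell\,\omega,\qquad s:=\begin{pmatrix}\phi\\1\end{pmatrix},\quad \ell:=(-1,\phi).
\]
We call $\xi$, or $(\phi,\omega)$, the \textit{Weierstrass data} of $x$. Here $G=\langle ss^{*}\rangle$, and we always assume\footnote{If $\phi$ is constant then the terms of~\eqref{eqn:series} span a finite dimensional space, whereas any function times $ss^{*}$ may be added to $x$. So this case has to be excluded.} that $\phi$ is not constant. The zeros of the holomorphic quadratic differential $\omega\,d\phi$ are the \textit{umbilics}.

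Conversely, given a nowhere zero holomorphic nilpotent $\xi$, with corresponding $\zeta$, let $\cM$ be the vector space of smooth maps $x:\Sigma\to\R^{3,1}$ such that at each point $dx=-\zeta y$ for some $y\in\R^{3,1}$. By~\eqref{eqn:point}, $\cM$ contains all surfaces with data $\xi$. The same formula shows that $x\in\cM$ has induced metric $\lambda^{2}|\omega|^{2}$, where $\lambda:=-\ell y\ell^{*}$, and that $\zeta=g\wedge dx$ with $g=-2ss^{*}/\lambda$ wherever $\lambda\neq0$. This linearises the theorem of~\cite{P}:

\begin{proposition}\label{prop:linear}
The regular marginally trapped surfaces with flat normal bundle and Weierstrass data $\xi$ are the spacelike immersions in $\cM$.
\end{proposition}

For $t\in\C$ let $\Psi_{t}$ solve $d\Psi_{t}=-t\xi\Psi_{t}$ with $\Psi_{t}=1$ at a base point. For real $t$ the parallel sections of $d+t\zeta$ form the space
\[ \cP_{t}:=\{\Psi_{t}c\Psi_{t}^{*}:c\in\R^{3,1}\}\subset\cM. \]
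For $t\neq0$ these are CMC surfaces in hyperbolic or de Sitter spaces, or flat surfaces in the lightcone, according as $c$ is timelike, spacelike or lightlike~\cite[Section 4.2]{P}. We call the elements of $\cF:=\sum_{m\in\Z}\cP_{m}$ \textit{finite sums}. We say that $x$ has a \textit{Weierstrass series} on a compact set $K$ if
\[ x=\sum_{m\in\Z}x_{m}\ \text{ on }K,\qquad x_{m}\in\cP_{m},\qquad \sum_{m}\|x_{m}\|_{C^{r}(K)}<\infty\ \text{ for all }r. \]
Since $\cM$ is defined by linear conditions on $dx$ at each point, such a sum satisfies them in the interior of $K$, with $\lambda=-\sum m\,\ell x_{m}\ell^{*}$.

Near any point we can arrange that $\phi$ is finite, and then choose a coordinate $z$ with $\omega=dz$. Put $f:=x_{22}$ and $e:=(1,0)^{T}$. Expanding $x_{z}=-s\ell y$, one sees that $x\in\cM$ if and only if
\begin{equation}\label{eqn:xz}
x_{z}=f_{z}\,ss^{*}-\lambda\,se^{*}
\end{equation}
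with $\lambda$ real. Real functions $f,\lambda$ arise in this way exactly when~\eqref{eqn:xz} makes $x_{z\bar z}$ Hermitian, that is, when
\begin{equation}\label{eqn:lambda}
\lambda_{z}=\phi'f_{\bar z}.
\end{equation}
Given $f$, such a $\lambda$ exists if and only if
\begin{equation}\label{eqn:f}
\overline{\phi'}\,f_{zz}=\phi'f_{\bar z\bar z}.
\end{equation}

If a column vector $Y$ solves $dY=-t\xi Y$, then $\chi:=(0,1)Y$ satisfies
\begin{equation}\label{eqn:chi}
\chi'=-t\,\ell Y,\qquad (\ell Y)'=\phi'\chi,\qquad\text{and so}\qquad \chi''=-t\phi'\chi.
\end{equation}
Put $k:=\max(1,|t|^{1/2})$. Gronwall's inequality for $|\chi|+k|\ell Y|$ gives, on a compact coordinate disc,
\begin{equation}\label{eqn:growth}
|Y(z_{1})|\le Ck\,e^{Ck|z_{1}-z_{0}|}\,|Y(z_{0})|.
\end{equation}
Thus $t\mapsto\Psi_{t}c\Psi_{\bar t}^{*}$ is an entire function of order at most $\frac12$ with values in $C^{r}(K)$. A scalar function of this order that vanishes on $\Z$ is zero. We conclude:

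\begin{lemma}\label{lem:integers}
A continuous linear functional on $C^{r}(K)$ that annihilates $\cF$ annihilates $\cP_{t}$ for all $t\in\R$.
\end{lemma}

\section{Curvature line coordinates}

On a simply connected region without umbilics choose $w=u+iv$ with $dw^{2}=\omega\,d\phi$. Replacing $w$ by $iw$ amounts to replacing $\xi$ by $-\xi$, which changes neither $\cM$ nor $\cF$. We may therefore rotate the $w$-plane by quarter turns.

Write $\xi=\hat s\hat\ell\,dw$, with $\hat s$ holomorphic and $\hat\ell=(-\hat s_{2},\hat s_{1})$. Locally $\hat\ell=(\phi')^{-1/4}\ell$. Then $\hat\ell\hat s=0$ and $\hat\ell_{w}\hat s=1$. The matrix $F$ with rows $\hat\ell,\hat\ell_{w}$ has determinant $-1$, so $\hat\ell_{ww}=U\hat\ell$ for a holomorphic function $U$. Locally
\begin{equation}\label{eqn:U}
U=(\phi')^{1/4}\,\partial_{w}^{2}(\phi')^{-1/4}.
\end{equation}
For $x\in\cM$ set $h:=\hat\ell x\hat\ell^{*}$. From $x_{w}=-\hat s\hat\ell y$ we obtain
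\begin{equation}\label{eqn:xh}
FxF^{*}=\begin{pmatrix}h&h_{\bar w}\\h_{w}&h_{w\bar w}\end{pmatrix}
\end{equation}
and $P:=h_{ww}-Uh=-\hat\ell y\hat\ell^{*}\in\R$. Conversely, if $h$ and $P$ are real and $x$ is defined by~\eqref{eqn:xh}, then $Fx_{w}F^{*}=\left(\begin{smallmatrix}0&0\\P&P_{\bar w}\end{smallmatrix}\right)$. So $x_{w}=\hat s\varrho$ for a row vector $\varrho$ with $\varrho\hat\ell^{*}=P$ real, which says that $x\in\cM$. Hence $\cM$ is identified with the real solutions of
\begin{equation}\label{eqn:moutard}
h_{uv}=Vh,\qquad V:=-2\im U,
\end{equation}
and $x$ immerses where $P\neq0$. This is a form of the linear reduction mentioned in the introduction.

The solutions of $dY=-t\xi Y$ correspond, via $FY=(\psi,\psi_{w})^{T}$, to those of
\begin{equation}\label{eqn:schrodinger}
\psi_{ww}=(U-t)\psi.
\end{equation}
For real $t$, the element $Y_{1}Y_{2}^{*}$ of $\cP_{t}\otimes\C$ then corresponds to $h=\psi_{1}\bar\psi_{2}$.

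We shall use the standard solution of the Goursat problem. On a closed coordinate rectangle, smooth values on one horizontal and one vertical segment across it, agreeing where the segments meet, extend to a unique smooth solution of~\eqref{eqn:moutard}. The extension is continuous in the $C^{r}$ norm for each $r\ge0$. We also need two facts about~\eqref{eqn:schrodinger} for $t=-k^{2}$.

\begin{lemma}\label{lem:wkb}
Let $U$ be holomorphic on a simply connected domain containing a compact set $K$. Suppose that some $w_{0}\in K$ is joined to all points of $K$ by paths in $K$ of bounded length on which $u$ is non-decreasing. Then for $k\ge1$ there are solutions $\psi=e^{kw}\rho$ of $\psi_{ww}=(U+k^{2})\psi$ with $\rho-1=O(1/k)$ on $K$. Each derivative of $\rho$ is $O(1/k)$ on compact subsets of the interior.
\end{lemma}

\begin{proof}
The solution with $\rho(w_{0})=1$ and $\rho_{w}(w_{0})=0$ satisfies
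\[ \rho(w)=1+\frac1{2k}\int_{w_{0}}^{w}\bigl(1-e^{-2k(w-w')}\bigr)U(w')\rho(w')\,dw'. \]
On the given paths the bracket has modulus at most $2$. Apply Gronwall's inequality, and then Cauchy's estimates.
\end{proof}

\begin{lemma}\label{lem:support}
Let $U:[0,L]\to\C$ be smooth, let $\eta>0$, and let $\nu$ be a continuous linear functional on $C^{j}([0,L])$. Suppose that for all large $k>0$ there are solutions $\psi_{1},\psi_{2}$ of $\psi''=(U+k^{2})\psi$ with
\[ \psi_{i}(0)\to1,\qquad \psi_{i}'(0)/k\to1,\qquad \nu(\psi_{1}\bar\psi_{2})=O(e^{2\eta k}). \]
Then $\nu$ is supported in $[0,\eta]$.
\end{lemma}

\begin{proof}
Extend $U$ to a smooth compactly supported function on $\R$. Let $\psi_{+}=e^{ku}\rho(u,k)$ be the solution that equals $e^{ku}$ for $u\ll0$. It is entire in $k$, and
\[ \rho(u,k)=1+\frac1{2k}\int_{0}^{\infty}(1-e^{-2k\sigma})\,U(u-\sigma)\rho(u-\sigma,k)\,d\sigma. \]
Differentiating under the integral and applying Gronwall's inequality inductively, we find that $\rho-1$ and each of its $u$-derivatives are $O(1/|k|)$, uniformly for $\re k\ge0$, $|k|\ge1$. There is a similar solution $\psi_{-}=e^{-ku}(1+O(1/|k|))$.

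Comparing initial values gives $\psi_{i}=\alpha_{i}\psi_{+}+\beta_{i}\psi_{-}$ with $\alpha_{i}\to1$ and $\beta_{i}\to0$. So $\psi_{1}\bar\psi_{2}-\alpha_{1}\bar\alpha_{2}|\psi_{+}|^{2}$ is $O(k^{j})$ in $C^{j}([0,L])$. The entire function
\[ E(k):=\nu\bigl(\psi_{+}(\cdot,k)\overline{\psi_{+}(\cdot,\bar k)}\bigr) \]
is therefore $O(k^{j}e^{2\eta k})$ on the positive axis. It is also $O((1+|k|)^{j}e^{2L\re k})$ for $\re k\ge0$. The Phragm\'en--Lindel\"of theorem, applied to $E(k)e^{-2\eta k}(1+k)^{-j}$ in two quadrants, yields $|E(k)|\le C(1+|k|)^{j}e^{2\eta\re k}$ for $\re k\ge0$.

Let $\hat\nu(k):=\nu(e^{2ku})$. Cutting off outside $[0,L]$ and taking Fourier transforms, we may write on $[0,L]$
\[ \rho(u,k)\overline{\rho(u,\bar k)}-1=\int_{\R}r(\sigma,k)e^{2i\sigma u}d\sigma,\qquad |r|\le C|k|^{-1}(1+|\sigma|)^{-j-2}. \]
Thus $E(k)-\hat\nu(k)=\int r(\sigma,k)\hat\nu(k+i\sigma)\,d\sigma$. For $\tau\ge1$ the quantity $M(\tau):=\sup_{\re k=\tau}|k|^{-j}|\hat\nu(k)|$ is finite. Since $|k+i\sigma|\le|k|(1+|\sigma|)$,
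\[ M(\tau)\le Ce^{2\eta\tau}+C\tau^{-1}M(\tau). \]
Hence $M(\tau)=O(e^{2\eta\tau})$, and the Paley--Wiener--Schwartz theorem gives the claim.
\end{proof}

\section{Weierstrass series}

We call $\Sigma$ \textit{principally convex} if there are no umbilics and all level sets of $u$ and $v$ are connected. Then $w$ is injective, since $v$ is strictly monotone on each level set of $u$. So $\Sigma$ is a plane domain that meets each horizontal and vertical line in an interval. Every non-umbilic point of any surface has a neighbourhood of this kind. In the next two subsections $\Sigma$ is principally convex.

\subsection{Approximation by finite sums}\label{subsec:approx}
A \textit{block} is a connected finite union $K\subset\Sigma$ of closed cells (vertices, edges, squares) of a square grid parallel to the axes, such that $K$ meets each horizontal and vertical line in a connected set. Every compact subset of $\Sigma$ lies in the interior of a block. Indeed, cover a connected compact neighbourhood of it by small squares, and repeatedly add all horizontal and vertical segments joining points of the set. This only adds cells that lie in $\Sigma$ and in a fixed rectangle, so it terminates. Blocks satisfy the hypothesis of Lemma~\ref{lem:wkb}: start from a leftmost point and use staircase paths.

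Let $K$ be a block other than a point. We claim that, after a rotation,
\begin{equation}\label{eqn:peel}
K\cap\{u>u_{1}\}=(u_{1},u_{2}]\times J
\end{equation}
for consecutive grid values $u_{1}<u_{2}$ and a closed interval $J$, possibly a point. We may suppose that $u$ is not constant on $K$, with maximum $u_{2}$. The vertical slices over $(u_{1},u_{2})$ are a fixed interval $J$, and the slice $J'$ over $u_{2}$ contains $J$. If $J'=J$ we are done. Otherwise, say, $\max J'>\max J$. For $\max J<v\le\max J'$ the horizontal slice is connected, so it is $\{u_{2}\}$. As $K$ is a connected union of closed cells, it has no points with $v>\max J'$. Thus the top of $K$ is a single vertical edge, and~\eqref{eqn:peel} holds after a quarter turn.

Now let $\mu$ be a finite real measure on $K$ that annihilates $\cF$, viewed as a space of functions $h$. We show by induction on the number of cells that $\mu$ annihilates every smooth solution of~\eqref{eqn:moutard}. If $K$ is a point then $\mu=0$. Otherwise assume~\eqref{eqn:peel}, pick $v_{1}\in J$, and let $K'$ be the smaller block $K\cap\{u\le u_{1}\}$. On $[u_{1},u_{2}]\times J$ a solution is bounded in terms of its values on $u=u_{1}$ and on $v=v_{1}$. By the Hahn--Banach and Riesz theorems there are therefore measures $\mu'$ on $K'$ and $\nu$ on $(u_{1},u_{2}]\times\{v_{1}\}$ with
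\[ \mu(h)=\mu'(h)+\nu(h)\quad\text{for all solutions }h. \]
Apply Lemma~\ref{lem:wkb} on a larger block to get $\psi=e^{k(w-u_{1}-iv_{1})}(1+O(1/k))$. Then $\mu(|\psi|^{2})=0$ by Lemma~\ref{lem:integers}, and $|\psi|^{2}$ is bounded on $K'$. So $\nu(|\psi|^{2})=O(1)$. Lemma~\ref{lem:support}, used for every $\eta>0$, gives $\nu=0$. The induction hypothesis now applies to $\mu'$.

By duality, every smooth solution on $\Sigma$ is a uniform limit of finite sums on each compact subset.

\subsection{Fourier expansion}
Let $K$ be a block thickened by a small square $[-\varepsilon,\varepsilon]^{2}$. This is a Lipschitz polygon in $\Sigma$, whose interior is connected and has connected horizontal and vertical slices. Let $I$ and $J$ be its projections to the axes, and choose $N$ with $\pi N$ greater than their lengths.

For $n\ge1$ put $m_{n}:=\lceil n^{2}/N^{2}\rceil$ and $k_{n}:=\sqrt{m_{n}}=n/N+O(1/n)$. Lemma~\ref{lem:wkb}, in all four directions, gives solutions of~\eqref{eqn:schrodinger} asymptotic to $e^{\pm ik_{n}w}$ for $t=m_{n}$, and to $e^{\pm k_{n}w}$ for $t=-m_{n}$. The products $\psi_{+}\bar\psi_{-}$ are then
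\[ E_{n}=e^{2inu/N}(1+r_{n})\in\cP_{m_{n}}\otimes\C,\qquad \tilde E_{n}=e^{2inv/N}(1+\tilde r_{n})\in\cP_{-m_{n}}\otimes\C, \]
where $r_{n}$, $\tilde r_{n}$ and each of their derivatives are $O(1/n)$ on a neighbourhood of $K$.

Let $\cX$ be the closure of $\cF$ in $L^{2}(K)$. Its elements are weak solutions of~\eqref{eqn:moutard}. Fix an extension operator $\mathcal{E}$ from $K$ to compactly supported functions on $\R^{2}$ that is bounded in every Sobolev space $H^{r}$, $r\ge0$~\cite[Chapter VI]{St}. For $h\in\cX$ set
\[ W:=\int_{-\infty}^{u}\int_{-\infty}^{v}\mathcal{E}(Vh). \]
The map $h\mapsto W$ is bounded from $\cX\cap H^{r}(K)$ to $H^{r+1}(K)$, and $(h-W)_{uv}=0$ inside $K$. Because the slices are connected,
\[ h-W=a(u)+b(v), \]
uniquely if $\int_{I}a=0$. Averaging over rectangles in $K$ shows that $a\in H^{r}(I)$ and $b\in H^{r}(J)$ depend boundedly on $h\in\cX\cap H^{r}(K)$. Extend $a$ and $b$ to $\pi N$-periodic functions, again by operators bounded in every $H^{r}$, and write
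\[ a=a_{0}+\re\sum_{n\ge1}a_{n}e^{2inu/N},\qquad b=b_{0}+\re\sum_{n\ge1}b_{n}e^{2inv/N}. \]
We now define
\[ Ah:=\re\sum_{n\ge1}(a_{n}E_{n}+b_{n}\tilde E_{n}). \]
This converges in $L^{2}(K)$, so $Ah\in\cX$. Moreover,
\[ h-Ah=W+a_{0}+b_{0}-\re\sum_{n\ge1}\bigl(a_{n}e^{2inu/N}r_{n}+b_{n}e^{2inv/N}\tilde r_{n}\bigr). \]

A derivative of order at most $r+1$ of the last series is a finite sum of series $\sum n^{r}a_{n}e^{2inu/N}\rho_{n}$ and their analogues in $v$, with the $\rho_{n}$ bounded in $C^{3}$ near $K$. After a cutoff, the Fourier transforms of the $\rho_{n}$ are bounded by $C(1+|\theta|)^{-3}$, which is integrable over $\theta\in\R^{2}$. By Minkowski's inequality and Parseval's identity, such a series has $L^{2}(K)$ norm at most $C(\sum n^{2r}|a_{n}|^{2})^{1/2}$. Consequently
\begin{equation}\label{eqn:gain}
1-A:\cX\cap H^{r}(K)\to H^{r+1}(K)\quad\text{is bounded for every }r\ge0.
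\end{equation}
In particular $1-A$ is compact on $\cX$, so $A\cX$ is closed and has finite codimension. Since $\cF$ is dense, $\cX=A\cX+\cF$.

Let $h^{0}$ be a smooth solution on $\Sigma$. By Subsection~\ref{subsec:approx} it lies in $\cX$, so $h^{0}=Ah+h^{1}$ with $h\in\cX$ and $h^{1}\in\cF$. Then $h=(1-A)h+h^{0}-h^{1}$, and~\eqref{eqn:gain} shows inductively that $h\in H^{r}(K)$ for all $r$. So $a_{n}$ and $b_{n}$ decay faster than any power of $n$, and $Ah$ converges absolutely in every $C^{r}(K)$. Collecting terms with the same $m$ and applying~\eqref{eqn:xh}, we have proved our main result:

\begin{theorem}\label{thm:main}
Let $\Sigma$ be principally convex with respect to $\xi$. A spacelike immersion of $\Sigma$ is a regular marginally trapped surface with flat normal bundle and Weierstrass data $\xi$ if and only if it has a Weierstrass series on every compact subset. In particular, on any domain, every such surface has the form~\eqref{eqn:series} near each non-umbilic point.
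\end{theorem}

\begin{remark}
The coefficients are not unique, and may depend on the compact set. For large $n$ the two solutions forming $E_{n}$ or $\tilde E_{n}$ are independent, so the corresponding $c_{m}$ is spacelike or zero. Thus all but finitely many of the non-zero terms can be taken to be CMC surfaces in de Sitter spaces. By~\cite[Corollary 3.2]{P}, the envelopes $x+G$ of these series give all L-isothermic surfaces, locally and away from umbilic and parabolic points.
\end{remark}

\subsection{Non-convex domains}
Take Enneper's data $\phi=z$, $\omega=dz$ on a simply connected domain $\Sigma\subset\C$. Then $w=z$ and $U=0$. Every element of $\cP_{t}$ has the form $h=a(u)+b(v)$ on all of $\C$. By~\eqref{eqn:xh}, if $x$ is a locally uniform limit of sums of such elements then $h_{v}$ depends only on $v$.

Suppose that $\Sigma\cap\{v=v_{0}\}$ has distinct components $I_{1}$ and $I_{2}$. Then $I_{1}$ separates $\Sigma$ into two parts. Let $\Sigma'$ be the one not containing $I_{2}$. Choose $b$ vanishing to infinite order at $v_{0}$, with $b'\neq0$ elsewhere and $|b''|<1$. Put $h=u^{2}-v^{2}+b(v)$ on $\Sigma'$ and $h=u^{2}-v^{2}$ on the rest of $\Sigma$. This is a smooth solution with $P>\frac34$, so it defines an immersion. However, $h_{v}$ takes different values at points of equal height near $I_{1}$ and $I_{2}$. Vertical lines are treated in the same way. Together with Theorem~\ref{thm:main}, this shows that our convexity condition is the right one:

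\begin{proposition}\label{prop:convex}
All surfaces on $\Sigma$ with Enneper's data are locally uniform limits of finite sums if and only if $\Sigma$ is principally convex.
\end{proposition}

\section{Real analytic surfaces}\label{sec:analytic}

Let $x\in\cM$ and let $p$ be any point, umbilic or not. We use the coordinate $z$ of~\eqref{eqn:xz}, centred at $p$, and take $p$ as base point. By~\eqref{eqn:lambda} we have $\phi'f\,dz+\lambda\,d\bar z=d\beta$ for some $\beta$, and $\beta\,dz+\bar\beta\,d\bar z$ is closed because $\lambda$ is real. So there is a real \textit{potential} $\Phi$ with
\[ \Phi_{zz}=\phi'f,\qquad \Phi_{z\bar z}=\lambda. \]
It solves~\eqref{eqn:f}, and it determines $dx$ by~\eqref{eqn:xz}.

If a formal power series $\Phi$ in $z,\bar z$ solves~\eqref{eqn:f}, then $\phi'$ divides $\Phi_{zz}$, since $\phi'$ and $\overline{\phi'}$ are coprime. Thus
\[ R\Phi:=-\Phi_{zz}/\phi'=-\Phi_{\bar z\bar z}/\overline{\phi'} \]
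is a power series. It is again a solution, because the two operators on the right commute. For real $\Phi$, define Hermitian matrices
\[ \gamma_{j}(\Phi):=\begin{pmatrix}\Theta&\Theta_{\bar z}\\ \Theta_{z}&\Theta_{z\bar z}\end{pmatrix}(0),\qquad\text{where }\Theta=R^{j}\Phi,\quad j\ge0. \]
If $\gamma_{0}(\Phi)=0$ and $R\Phi$ vanishes to order $d$, then $\Phi$ vanishes to order $d+2$. By induction,
\begin{equation}\label{eqn:order}
\gamma_{0}=\dots=\gamma_{j-1}=0\quad\text{implies that $\Phi$ vanishes to order }2j.
\end{equation}

For $m\neq0$ let $\boldsymbol\chi_{m}$ be the row of solutions of $\chi''=-m\phi'\chi$ with $\boldsymbol\chi_{m}(0)=(1,0)$ and $\boldsymbol\chi_{m}'(0)=(0,1)$. For Hermitian $B_{m}$ put $\Phi_{m}:=\boldsymbol\chi_{m}B_{m}\boldsymbol\chi_{m}^{*}$. Then $R\Phi_{m}=m\Phi_{m}$ and $\gamma_{j}(\Phi_{m})=m^{j}B_{m}$. By~\eqref{eqn:chi} there is a unique $x_{m}=\Psi_{m}c_{m}\Psi_{m}^{*}$ with lower right entry $f_{m}=-m\Phi_{m}$, and it has $|c_{m}|\le C|m||B_{m}|$. Since $\lambda_{m}=-m\,\ell x_{m}\ell^{*}=-(f_{m})_{z\bar z}/m$, the function $\Phi_{m}$ is a potential of $x_{m}$.

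Solving a Vandermonde system, we can match any finite number of the $\gamma_{j}(\Phi)$ by a finite sum of the $\Phi_{m}$. Then~\eqref{eqn:order} and the addition of a constant give:

\begin{lemma}\label{lem:jets}
At any point, each $x\in\cM$ agrees to any prescribed finite order with some finite sum.
\end{lemma}

Now suppose that $x$ is real analytic. Then $\Phi$ extends holomorphically, in independent variables $z,\bar z$, to a closed bidisc of some radius $\delta$. We may assume that $\phi'\neq0$ for $0<|z|\le\delta$. All $R^{j}\Phi$ are holomorphic on this bidisc. By the maximum principle and Cauchy's estimates, $R$ has norm at most $C(r'-r)^{-2}$ from bounded solutions on $|z|\le r'$ to bounded solutions on $|z|\le r$, whenever $\delta/2\le r<r'\le\delta$. Taking $j$ equal steps from $\delta$ to $\delta/2$ gives
\[ |\gamma_{j}(\Phi)|\le C^{j+1}(j!)^{2}. \]

Borel's theorem for Gevrey classes~\cite{C,Pe} states that any sequence with such a bound is the sequence of derivatives at $0$ of a smooth function $\Gamma$ with $\sup|\Gamma^{(j)}|\le C_{1}^{j+1}(j!)^{2}$. Apply it to the entries of $i^{j}\gamma_{j}(\Phi)$. Using bump functions of the same class, we can make $\Gamma$ supported in $(-\pi,\pi)$ and of mean zero, without changing it near $0$. Its Fourier coefficients $B_{m}$ then satisfy $B_{0}=0$ and
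\[ |B_{m}|\le\inf_{j}\,C_{2}^{j+1}(j!)^{2}|m|^{-j}\le Ce^{-\varepsilon\sqrt{|m|}},\qquad \sum_{m\neq0}m^{j}B_{m}=\gamma_{j}(\Phi) \]
for some $\varepsilon>0$ and all $j$. We may replace the $B_{m}$ by their Hermitian parts. By~\eqref{eqn:growth}, the series $\sum\Phi_{m}$ and $\sum x_{m}$ converge absolutely near $p$, with all derivatives, and have real analytic sums. By~\eqref{eqn:order}, $\Phi=\sum\Phi_{m}$. Hence $x-\sum x_{m}$ is a constant, which we take as $c_{0}$.

\begin{theorem}\label{thm:analytic}
Every real analytic regular marginally trapped surface with flat normal bundle and non-constant Gauss map has the form~\eqref{eqn:series} near each of its points, with $|c_{m}|\le Ce^{-\varepsilon\sqrt{|m|}}$ for some $C,\varepsilon>0$.
\end{theorem}

For positive definite $c$ and $m\neq0$, the map $\Psi_{m}c\Psi_{m}^{*}$ is an immersed CMC surface in a hyperbolic space, that is, a \textit{Bryant surface}. Each $c_{m}$ above is a difference of positive definite matrices with the same decay. Conversely, suppose that a series of Bryant surfaces $Y_{m}Y_{m}^{*}$, where $Y_{m}=\Psi_{m}c_{m}^{1/2}$, converges locally uniformly. Then $\sum|Y_{m}|^{2}$ is locally bounded. By the Cauchy--Schwarz inequality and Montel's theorem, $\sum Y_{m}(z)Y_{m}(\bar z')^{*}$ is holomorphic in $(z,z')$. This characterises analyticity:

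\begin{corollary}
A map $x\in\cM$ is real analytic if and only if it is locally, up to a translation, a difference of two uniformly convergent series of Bryant surfaces $x_{m}\in\cP_{m}$.
\end{corollary}

\section{Umbilics}

Let $p$ be an umbilic of order $n$. In the flat metric $|dw|^{2}$ it has a neighbourhood $K$ consisting of $2(n+2)$ squares of side $L$. These meet along the $2(n+2)$ curvature lines that issue from $p$, which we call \textit{rays}. We take $L$ so small that the squares of side $2L$ lie in a coordinate disc without other umbilics.

Given a ray, normalise $w$ so that the ray is the positive $u$-axis and the two adjacent squares form $S=[0,L]\times[-L,L]$. Let $a(u)$ be smooth and zero for $u\le\delta$, where $\delta>0$. The Goursat problem $h(u,0)=a(u)$, $h(\delta/2,v)=0$ has a solution that vanishes for $u\le\delta$. Extended by zero outside the two adjacent squares of side $2L$, it gives an element of $\cM$ near $K$. We call this a \textit{wave}. It vanishes near $p$, and $h=0$ on all the other rays.

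\subsection{Reduction to waves}\label{subsec:waves}
On each square put $d:=|u|+|v|$. By~\eqref{eqn:U}, $|\partial^{\alpha}V|\le C_{\alpha}d^{-2-|\alpha|}$. Define
\[ \|h\|_{M,r}:=\max_{|\alpha|\le r}\ \sup_{K\setminus\{p\}}d^{\,|\alpha|-M}|\partial^{\alpha}h|. \]
The maps $x$ and $h$ determine each other by~\eqref{eqn:xh}, and all coefficients there, with their derivatives, grow at most like powers of $1/d$. So $\|h\|_{M,r}$ is finite if $x$ vanishes to high enough order at $p$. Also $\|x\|_{C^{r}(K)}\le C\|h\|_{M,r+2}$ when $M$ is large.

Let $r\ge2$, let $M>r$ be large, and suppose that $\|h\|_{M,r}<\infty$. We claim that $\|h\|_{M,r}$ is bounded by a constant times the analogous norm of the restrictions of $h$ to the rays. On a square $[0,L]^{2}$ we have
\[ h=h(u,0)+h(0,v)+\int_{0}^{u}\!\!\int_{0}^{v}Vh. \]
The integral is at most $C_{0}\|h\|_{M,0}\,d^{M}/(M(M-1))$, and can be absorbed for large $M$. This bounds $\|h\|_{M,0}$. Derivatives are bounded by induction on their order. For mixed derivatives, differentiate $h_{uv}=Vh$. For pure ones, use
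\[ \partial_{u}^{j}h=\partial_{u}^{j}h(u,0)+\int_{0}^{v}\partial_{u}^{j-1}(Vh) \]
and its analogue in $v$. This proves the claim.

Now let $x\in\cM$, fix $r$, and take $M$ large. By Lemma~\ref{lem:jets} we may subtract a finite sum so that $\|h\|_{M+1,r+2}<\infty$. Let $\theta$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. For each ray, subtract the wave whose values on it are $\theta(d/\varepsilon)h$. The remainder has values $(1-\theta(d/\varepsilon))h$ on the rays, and these are $O(\varepsilon)$ in the norm with indices $M,r+2$. By the claim, the remainder is $O(\varepsilon)$ in $C^{r}(K)$. Thus finite sums and waves together span a $C^{r}(K)$-dense subspace of $\cM$.

\subsection{Simple umbilics}
Suppose that $n=1$. We show that a wave $x$, supported in $S\cap\{u\ge\delta\}$ on $K$, lies in the $C^{r}(K)$ closure of $\cF$. Let $\mu$ be a continuous functional on $C^{r}(K)$ that annihilates $\cF$. We must prove that $\mu(x)=0$.

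The remaining four squares form two rectangles $S_{1}$ and $S_{2}$, attached to $S$ along $\{u=0,v\ge0\}$ and $\{u=0,v\le0\}$ respectively. Continuing $w$ across these rays gives $u\le0$ on both. In this way $S\cup S_{1}$ becomes the square $[-L,L]^{2}$ slit along $\{u=0,v\le0\}$, and the two sides of the slit border $S_{2}$.

Fix a small $\varepsilon>0$. The set $[-\frac32L,\frac32L]^{2}\setminus\{|u|<\frac\varepsilon2,\ v<\frac\varepsilon2\}$ satisfies the hypothesis of Lemma~\ref{lem:wkb}, with $w_{0}$ its top left corner. We obtain $\psi_{1}=e^{kw}(1+O(1/k))$ there. Let $Y_{1}$ be the corresponding solution of $dY=k^{2}\xi Y$, which is defined on all of $K$. Then $Y_{1}=O(ke^{ku})$ at the points of $S\cup S_{1}$ at distance at least $\varepsilon$ from the slit.

Every point of $K$ with $|u|\le2\varepsilon$ is within flat distance $O(\varepsilon)$ of such a point, and hence within distance $O(\varepsilon^{2/3})$ of it in the coordinate $z$. By~\eqref{eqn:growth},
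\[ Y_{1}=O(e^{\eta k})\quad\text{on }\{|u|\le2\varepsilon\},\qquad \eta:=C_{1}\varepsilon^{2/3}, \]
where $C_{1}\geq1$ does not depend on $\varepsilon$. In $S_{2}\cap\{|u|\ge\varepsilon\}$ we integrate~\eqref{eqn:schrodinger} horizontally. There $k|\psi|+|\psi_{w}|$ grows at a rate at most $k+\sup|U|/k$, so $Y_{1}=O(k^{2}e^{\eta k+k|u|})$. In $S_{1}\cap\{|u|\ge\varepsilon\}$ we have $Y_{1}=O(ke^{-k|u|})$.

Define $\psi_{2}$ and $Y_{2}$ in the same way, with $S_{1}$ and $S_{2}$ interchanged. In the product $Y_{1}Y_{2}^{*}$ the factors $e^{\pm k|u|}$ cancel on both $S_{1}$ and $S_{2}$. Differentiation only introduces powers of $k$. Hence each derivative of $Y_{1}Y_{2}^{*}$ is $O(e^{4\eta k})$ on $K\setminus(S\cap\{u>2\varepsilon\})$.

Use a cutoff to split $\mu$ into a part $\mu_{2}$ supported in this last set and a part supported in $S\cap\{u\ge\varepsilon\}$. By~\eqref{eqn:xh} and the Goursat problem, we have on $\cM$
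\[ \mu=\mu_{2}+\nu\bigl(h(\cdot,0)\bigr)+\nu'\bigl(h(\varepsilon,\cdot)\bigr), \]
with continuous functionals $\nu$ on $C^{r+2}([\varepsilon,L])$ and $\nu'$ on $C^{r+2}([-L,L])$. Now $\mu(Y_{1}Y_{2}^{*})=0$ by Lemma~\ref{lem:integers}, and so $\nu(\psi_{1}\bar\psi_{2})=O(e^{4\eta k})$. Lemma~\ref{lem:support}, applied to $e^{-k\varepsilon}\psi_{1}$ and $e^{-k\varepsilon}\psi_{2}$, shows that $\nu$ is supported in $[\varepsilon,\varepsilon+2\eta]$. If $\varepsilon$ is so small that $2\varepsilon+2\eta<\delta$, then all three terms of $\mu$ vanish on the wave. Combining this with Subsection~\ref{subsec:waves} yields:

\begin{theorem}\label{thm:simple}
On a neighbourhood of a simple umbilic, every regular marginally trapped surface with flat normal bundle is a $C^{\infty}$ limit of finite sums.
\end{theorem}

\subsection{Obstructions}
Let $n\ge1$, $N:=n+2$, $\alpha:=1/N$, and take
\begin{equation}\label{eqn:enneper}
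\phi=z^{n+1}/(n+1),\qquad\omega=dz.
\end{equation}
With $(c)_{j}$ denoting the rising factorial, the solutions of $\chi''=-tz^{n}\chi$ are spanned by
\[ \chi_{0}=\sum_{j\ge0}\frac{(-\alpha^{2}tz^{N})^{j}}{j!\,(1-\alpha)_{j}},\qquad \chi_{1}=z\sum_{j\ge0}\frac{(-\alpha^{2}tz^{N})^{j}}{j!\,(1+\alpha)_{j}}. \]
Put $\varrho:=e^{2\pi i/N}$ and $\Pi_{j}f(z):=\frac1N\sum_{l=1}^{N}\varrho^{-jl}f(\varrho^{l}z)$.

For an element of $\cP_{t}$, the entry $f$ is a combination of the four products $\chi_{i}\bar\chi_{j}$. So $\Pi_{1}f$ is a multiple of $\chi_{1}\bar\chi_{0}$, and $\Pi_{2}f=0$ if $n\ge2$. On $|z|\le r$, both $|\chi_{0}|$ and $|\chi_{1}|$ are greatest at a boundary point where $-tz^{N}\ge0$. Therefore the holomorphic extension of $\Pi_{1}f$ to the bidisc of radius $r$ is bounded by $\sup_{|z|\le r}|f|$. This gives two necessary conditions:
\begin{enumerate}
\item[(a)] if $x$ has a Weierstrass series on $|z|\le r$, then $\Pi_{1}f$ extends holomorphically to the open bidisc of radius $r$;
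\item[(b)] if $n\ge2$ and $x$ is a uniform limit of finite sums on $|z|\le r$, then $\Pi_{2}f=0$ there.
\end{enumerate}

Take non-zero waves along the positive real axis, whose values on it have disjoint supports accumulating only at $0$. With sufficiently small non-zero coefficients, their sum converges in $C^{\infty}$ near $0$ to some $x\in\cM$. This vanishes to infinite order at $0$, and vanishes outside the sector $|\arg z|<\pi/N$, but it does not vanish on any neighbourhood of $0$. Neither does $f$, by~\eqref{eqn:xz} and~\eqref{eqn:lambda}. On the sector we have $\Pi_{j}f=f/N$. So $\Pi_{1}f$ is not analytic at $0$, and $\Pi_{2}f$ is not zero near $0$. Thus $x$ violates the conclusions of (a) and (b) for every $r$. So does $\Psi_{1}\Psi_{1}^{*}+x$, which is a spacelike immersion near $0$.

For a real analytic example, consider
\[ \Theta:=z\sum_{j\ge0}i^{j}\sum_{a+b=j}\frac{(1+\alpha)_{j}(1-\alpha)_{j}}{a!\,b!\,(1+\alpha)_{a}(1-\alpha)_{b}}\,z^{Na}\bar z^{Nb}, \]
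which converges near $0$. Its $j$th term is a multiple of the coefficient of $t^{j}$ in $\chi_{1}\bar\chi_{0}$, so $\Theta$ solves~\eqref{eqn:f}. The inner sum equals
\[ (\bar z^{N}-z^{N})^{j}\,P_{j}^{(\alpha,-\alpha)}\Bigl(\frac{\bar z^{N}+z^{N}}{\bar z^{N}-z^{N}}\Bigr), \]
where $P_{j}^{(\alpha,-\alpha)}$ is a Jacobi polynomial. Their generating function~\cite[(4.3.2), (4.4.5)]{Sz} gives
\[ \Theta=\frac{z}{\Delta}\Bigl(\frac{1+\tau+\Delta}{1-\tau+\Delta}\Bigr)^{\alpha},\qquad \tau:=2\im z^{N},\quad \Delta:=\sqrt{1+\tau^{2}-4i\re z^{N}}. \]
Since $\re\Delta>|\tau|$, this is real analytic on all of $\C$. So $f=\re\Theta$ comes from a real analytic $x\in\cM$ on $\C$, with $\Pi_{1}f=\Theta/2$. Setting $\bar z=0$ in the series gives $z(1-iz^{N})^{\alpha-1}$, which has radius of convergence $1$. Thus the conclusion of (a) fails for $r=2$. It also fails for $\Psi_{1}\Psi_{1}^{*}+\varepsilon x$, which is a spacelike immersion on $|z|<3$ for small $\varepsilon\neq0$.

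\begin{theorem}\label{thm:counter}
For each $n\ge1$, the regular marginally trapped surfaces with flat normal bundle and Weierstrass data~\eqref{eqn:enneper} include:
\begin{enumerate}
\item a smooth surface that has no Weierstrass series on any neighbourhood of the umbilic, and that for $n\ge2$ is not even a uniform limit of finite sums on any such neighbourhood;
\item a real analytic surface on $|z|<3$ that has no Weierstrass series on $|z|\le2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Conditions (a) and (b) did not use that the parameters $t$ are integers. So neither rescaling $\omega$ nor allowing arbitrary real parameters removes these obstructions. We have not decided whether a real analytic surface on an arbitrary simply connected domain must be a locally uniform limit of finite sums.
\end{remark}

\end{document}
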